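\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Zc}{\widehat{\Z}_c}
\newcommand{\Qc}{\widehat{\Q}_c}
\newcommand{\EG}{\underline{E}G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HX}{HX}
\DeclareMathOperator{\ntr}{ntr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
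\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Negative cyclic homology and higher Whitehead groups]
{Detecting higher Whitehead groups\\ by negative cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the kernels of the traces from the rationalized $K$-theory of an integral group ring to negative and periodic cyclic homology, for groups which satisfy the Farrell--Jones Conjecture and have a cocompact classifying space for proper actions. Negative cyclic homology sees everything except the classes coming from $K_{>0}(\Z)$ and one finite-dimensional space, which is built from kernels of $\ell$-adic regulators and is conjecturally zero. The detection statements do not use the Farrell--Jones Conjecture.

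\smallskip\noindent
Key words: algebraic $K$-theory of group rings, negative cyclic homology, trace maps, $p$-adic regulators.\\
Mathematics Subject Classification 2020: 19D55, 19B28, 19F27.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction and statement of results}

The ground ring is $\Z$ throughout. We write $\HH_*$, $\HC_*$, $\HN_*$ and $\HP_*$ for Hochschild, cyclic, negative cyclic and periodic cyclic homology, and $K_*$ for non-connective algebraic $K$-theory. For an abelian group $A$ we put $A_\Q=A\otimes_\Z\Q$. For every ring $R$ and every $n\in\Z$ there are maps
\[
K_n(R)\xrightarrow{\ \ntr\ }\HN_n(R)\longrightarrow\HP_n(R),
\]
of which the first is the \emph{Goodwillie--Jones trace}. The traces to $\HH_n(R)$ and $\HC_n(R)$ factor through it, so $\ntr$ is the finest of the \emph{linear traces}. Our subject is the following problem.

\begin{question}\label{que}
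Let $G$ be a group. How much of $K_*(\Z G)_\Q$ is visible to the linear traces?
\end{question}

This is the integral case of a question of L\"uck and Reich \cite[Question~0.2]{LR}. They show that, modulo the Farrell--Jones Conjecture, Hochschild and cyclic homology see a copy of $H_*(BG;\Q)$ and nothing else \cite[Theorem~0.15]{LR}. For negative and periodic cyclic homology they leave the question open, already for finite cyclic groups \cite[Remark~3.6]{LR}, and they know of no case where these two theories see more than Hochschild homology. The trace method has since been applied to the rest of $K_*(\Z G)_\Q$ by way of topological cyclic homology \cite{LRRV}.

We show that negative cyclic homology sees almost all of what Hochschild homology misses, and we compute exactly what it does not see.

\begin{notation}
For a finite cyclic subgroup $C$ of $G$ let $Z_GC$ be its centralizer, $N_GC$ its normalizer and $W_GC=N_GC/Z_GC$. Let $\theta_C$ be the idempotent in the rationalized Burnside ring of $C$ whose mark is $1$ at $C$ and $0$ at all proper subgroups. For $c\ge1$ let $\zeta_c$ be a primitive $c$-th root of unity, and put
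\[
\Zc=\prod_{\ell\mid c}\Z_\ell,\qquad \Qc=\prod_{\ell\mid c}\Q_\ell ,
\]
where $\ell$ runs through the prime divisors of $c$. For a spectrum-valued functor $E$ we denote by $E(R;\Q_\ell)$ the result of completing $E(R)$ at $\ell$ and then inverting $\ell$.
\end{notation}

The rationalized Farrell--Jones assembly map has the form
\begin{equation}\label{asbl}
\cA_n(G)=\bigoplus_{(C)}\ \bigoplus_{p+q=n}
H_p(BZ_GC;\Q)\otimes_{\Q[W_GC]}\theta_CK_q(\Z C)_\Q\longrightarrow K_n(\Z G)_\Q ,
\end{equation}
where $(C)$ runs through the conjugacy classes of finite cyclic subgroups and $q\ge-1$; see \cite{Lu}, \cite{Gr} and \cite[Section~1]{LRRV}. The \emph{Farrell--Jones Conjecture} predicts that \eqref{asbl} is bijective. The summands with $C=1$ form the source of the classical assembly map. The others then make up the rationalized \emph{higher Whitehead groups} of $G$, and all of them are killed by the Dennis trace.

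We use two finiteness conditions. Both hold if the classifying space for proper actions $\EG$ has a cocompact model.
\begin{itemize}
\item[(A)] There is a finite-dimensional model for $\EG$, and the orders of the finite subgroups of $G$ are bounded.
\item[(B)] The group $H_s(BZ_GC;\Z)$ is finitely generated for every $s$ and every finite cyclic subgroup $C$.
\end{itemize}
The answer to Question~\ref{que} involves the vector spaces
\begin{equation}\label{Rdef}
R_q(c)=\ker\Bigl(K_q(\Z[\zeta_c])_\Q\longrightarrow\prod_{\ell\mid c}K_q(\Z_\ell\otimes\Z[\zeta_c];\Q_\ell)\Bigr),\qquad q\ge1 .
\end{equation}

\begin{theorem}[Main Detection Result]\label{main}
For a cyclic group $C$ of order $c$ let $N_q(C)$ be the kernel of $\ntr\colon\theta_CK_q(\Z C)_\Q\to\HN_q(\Z C)_\Q$.
\begin{enumerate}
\item We have $N_q(C)=0$ for $q\le2$, and $N_q(C)\cong R_q(c)$ for $q\ge3$.
\item For every group $G$ and every $n\in\Z$, the composition of \eqref{asbl} with
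$\ntr\colon K_n(\Z G)_\Q\to\HN_n(\Z G)_\Q$ vanishes on
\[
\cN_n(G)=\bigoplus_{(C)}\ \bigoplus_{p+q=n}H_p(BZ_GC;\Q)\otimes_{\Q[W_GC]}N_q(C).
\]
If $G$ satisfies \textup{(A)} and \textup{(B)}, then $\cN_n(G)$ is its entire kernel.
\end{enumerate}
\end{theorem}

For $c=1$ the product in \eqref{Rdef} is empty, so $R_q(1)=K_q(\Z)_\Q$. For $c>1$ the situation is the opposite one. Given a prime $\ell$, let $X_\ell(c)$ be the Galois group of the maximal unramified abelian pro-$\ell$ extension of $\Q(\zeta_c,\mu_{\ell^\infty})$. By Iwasawa's theorem, $\lambda_\ell(c)=\dim_{\Q_\ell}X_\ell(c)\otimes_{\Z_\ell}\Q_\ell$ is finite. The argument for the next statement goes back to Schneider \cite{Sch}.

\begin{addendum}[Size of the kernel]\label{size}
Let $c>1$ and let $\ell$ be a prime divisor of $c$. Then
\[
\sum_{q\ge1}\dim_\Q R_q(c)\le\lambda_\ell(c)<\infty .
\]
Moreover $R_q(c)=0$ for all $q$ if $c$ is a power of a regular prime, if $c\le36$, or if Schneider's Conjecture holds for $\Q(\zeta_c)$ and $\ell$.
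\end{addendum}

Here \emph{Schneider's Conjecture} for a number field $L$ and a prime $\ell$ asserts that $K_q(\cO_L)\otimes\Q_\ell\to K_q(\Z_\ell\otimes\cO_L;\Q_\ell)$ is injective for odd $q\ge3$.

\begin{corollary}[The kernel of the negative cyclic trace]\label{cor}
Suppose that $\EG$ has a cocompact model and that \eqref{asbl} is bijective for all $n$. Then
\[
\ker\bigl(\ntr\colon K_n(\Z G)_\Q\to\HN_n(\Z G)_\Q\bigr)\ \cong\ \bigoplus_{j\ge1}H_{n-4j-1}(BG;\Q)\ \oplus\ D_n ,
\]
where the first term is the image of $\bigoplus_{q>0}H_{n-q}(BG;\Q)\otimes K_q(\Z)$ and where $\bigoplus_{n\in\Z}D_n$ is finite-dimensional. We have $D_n=0$ for $n\le2$. We have $D_n=0$ for all $n$ if the order of every torsion element of $G$ is at most $36$ or a power of a regular prime, and also if Schneider's Conjecture holds for cyclotomic fields.
\end{corollary}

The corollary applies to finite groups, hyperbolic groups \cite{BLR}, the groups $GL_m(\Z)$ \cite{BLRR} and mapping class groups \cite{BB}. For example, all rationalized higher Whitehead groups of $GL_m(\Z)$ with $m\le7$ are detected by a linear trace.

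Periodic cyclic homology leads to questions of irrationality instead of non-vanishing. For odd $q\ge1$ we define in \eqref{regdef} an $\ell$-adic regulator
$\reg_\ell\colon K_q(\Z[\zeta_c])\to\Q_\ell\otimes\Q(\zeta_c)$. Let $R'_q(c)$ consist of those $v\in K_q(\Z[\zeta_c])_\Q$ for which $(\reg_\ell v)_{\ell\mid c}$ lies in the diagonal image of $\Q(\zeta_c)$ in $\Qc\otimes\Q(\zeta_c)$. For even $q\ge2$ put $R'_q(c)=0$.

\begin{theorem}[Detection Result for periodic cyclic homology]\label{periodic}
Theorem~\ref{main} remains true if $\HN$ is replaced by $\HP$ and $R_q(c)$ by $R_q'(c)$. In particular, for $G$ as in Corollary~\ref{cor}, the map $K_n(\Z G)_\Q\to\HP_n(\Z G)_\Q$ is injective for all $n\le2$.
\end{theorem}

\begin{remark}[Comparison with the cyclotomic trace]\label{compare}
The closest earlier result is due to L\"uck, Reich, Rognes and Varisco \cite[Main Theorem~1.13]{LRRV}, and extends the theorem of B\"okstedt, Hsiang and Madsen \cite{BHM}. Assuming (B) and the analogue of $R_q(c)=0$ in which all primes are allowed, they detect the summands of \eqref{asbl} with $q\ge0$ by the cyclotomic trace. Theorem~\ref{main} needs (A) in addition, and uses only the primes dividing $c$. In return it shows that for $C\ne1$ a linear trace suffices, it identifies the kernel, and it covers the summands with $q=-1$, which are not treated in \cite{LRRV}. Examples~\ref{exB} and~\ref{exA} show how detection by $\HN$ fails without finiteness conditions.
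\end{remark}

\begin{remark}[What remains open]
We do not prove that $R_q(c)=0$ for all $q$ and all $c>1$. By Theorem~\ref{main}\,(i), this weak form of Schneider's Conjecture is equivalent to the detection of all higher Whitehead groups of finite cyclic groups. Nor do we decide whether $R'_q(c)$ vanishes for odd $q\ge3$. We say nothing about classes outside the image of \eqref{asbl}.
\end{remark}

The sections are as follows.

\smallskip
\begin{tabular}{ll}
\ref{s:outline}. & Outline of the method\\
\ref{s:proofs}. & Proofs\\
\ref{s:notation}. & Notation and generalities\\
\ref{s:cyclic}. & The trace maps for finite cyclic groups\\
\ref{s:kernel}. & The kernel of the regulator\\
\ref{s:split}. & Splitting assembly maps
\end{tabular}

\section{Outline of the method}\label{s:outline}

Let $\HX$ stand for $\HN$ or $\HP$. In contrast to \cite{LR}, we do not truncate these theories in degree zero. We regard $\ntr$ as a natural transformation of non-connective functors on additive categories; see \cite{BGT} and \cite{NS}. For a $G$-set $S$ let $\cG^G(S)$ be the transport groupoid. Applying $K$ and $\HX$ to the additive categories generated by the $\Z\cG^G(G/H)$ gives $G$-homology theories and a commutative square
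\begin{equation}\label{square}
\begin{CD}
H_n^G(\EG;K)_\Q @>\text{assembly}>> K_n(\Z G)_\Q\\
@VVV @VVV\\
H_n^G(\EG;\HX)_\Q @>\text{assembly}>> \HX_n(\Z G)_\Q .
\end{CD}
\end{equation}
The use of this square is the strategy of \cite{LR}. We need three facts about it.

The first is known. A rational Mackey functor $M$ on finite groups has the \emph{Artin defect}
\[
S_HM=\coker\Bigl(\bigoplus_{D\lneq H}M(D)\to M(H)\Bigr).
\]
For cyclic $C$ the projection $\theta_CM(C)\to S_CM$ is an isomorphism, natural in $M$ \cite[Lemma~7.4]{LR}. We identify these two spaces from now on. Both $K$ and $\HX$ are additive and invariant under equivalences, so they define equivariant homology theories with Mackey structures, and the trace respects these structures \cite[Proposition~6.5]{LR}. The Artin defects of non-cyclic groups vanish, by \cite[Lemma~7.2]{LR} for $K$ and by Lemma~\ref{artin} for $\HX$. L\"uck's Chern character therefore gives the following; see \cite[Theorems~0.1 and~0.2]{Lu} and \cite[Section~7]{LR}.

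\begin{theorem}[Equivariant Chern character]\label{chern}
For $E=K$ and $E=\HX$ there are isomorphisms
\[
\bigoplus_{(C)}\ \bigoplus_{p+q=n}H_p(BZ_GC;\Q)\otimes_{\Q[W_GC]}\theta_CE_q(\Z C)_\Q\xrightarrow{\ \cong\ }H_n^G(\EG;E)_\Q .
\]
They identify the upper map in \eqref{square} with \eqref{asbl}, and the left-hand map with the direct sum of the maps induced by the traces of the rings $\Z C$.
\end{theorem}

The second fact is a rational form of \cite[Addendum~1.8]{LR} which does not require cocompactness. It is proved in Section~\ref{s:split}.

\begin{theorem}[Splitting Result]\label{split}
If $G$ satisfies \textup{(A)} and \textup{(B)}, then the lower map in \eqref{square} is injective for all $n\in\Z$.
\end{theorem}

The third fact is the heart of the matter. It is proved in Section~\ref{s:cyclic}.

\begin{theorem}[The trace for finite cyclic groups]\label{cyclic}
Let $C$ be cyclic of order $c>1$ and let $\gen C$ be its set of generators. Then
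\[
\theta_C\HN_q(\Z C)_\Q\cong
\begin{cases}
\Qc[\gen C]&\text{for odd }q\ge1,\\
(\Qc/\Q)[\gen C]&\text{for odd }q\le-1,\\
0&\text{for even }q.
\end{cases}
\]
For odd $q\ge1$ the kernels of the traces from $\theta_CK_q(\Z C)_\Q$ to $\HN_q(\Z C)_\Q$ and to $\HP_q(\Z C)_\Q$ are isomorphic to $R_q(c)$ and to $R_q'(c)$, respectively. For $q=-1$ both traces are injective.
\end{theorem}

The groups $\HH_q(\Z C)$ are finite for $q>0$. On the summand belonging to a generator of $C$, however, Connes' operator $S$ is multiplication by $c$. Passing to the limit over $S$ glues infinitely many finite groups to a copy of $\Zc$, and this copy receives the $\ell$-adic regulators. Such limit terms occur in the calculations of \cite{Ka} and \cite{CGV}, and \cite[Remark~3.6]{LR} names them as the obstacle. We evaluate the trace on them by means of the Beilinson fiber square of Antieau, Mathew, Morrow and Nikolaus \cite{AMMN}, which refines \cite{Be}, and in degree $-1$ by means of an arithmetic square.

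\section{Proofs}\label{s:proofs}

We deduce the results of the introduction from Theorems~\ref{split} and~\ref{cyclic} and from Section~\ref{s:kernel}. Addendum~\ref{size} is proved in that section.

\subsection{Proof of Theorems \ref{main} and \ref{periodic}}
(i) The group $K_q(\Z C)$ vanishes for $q\le-2$ \cite{Ca}. For even $q\ge2$ both $K_q(\Z C)$ and $K_q(\Z[\zeta_c])$ are finite \cite{Bo}, \cite{Ku}. It remains to treat $q=0$ and odd $q\ge-1$.

Let $c=1$. Then $K_{-1}(\Z)$ and $K_1(\Z)_\Q$ vanish, and $K_0(\Z)\to\HX_0(\Z)=\Z$ is bijective. For $q>0$ we have $\HN_q(\Z)=0$, so both kernels are equal to $K_q(\Z)_\Q=R_q(1)=R'_q(1)$.

Let $c>1$. Then $\theta_CK_0(\Z C)_\Q=0$ by a theorem of Swan \cite[Proposition~3.4]{LR}. For odd $q\ge-1$ apply Theorem~\ref{cyclic}, and note that $R_1(c)\subseteq R_1'(c)=0$ by Proposition~\ref{mahler}.

(ii) The algebra $\Q[W_GC]$ is semisimple, so tensoring over it is exact. By Theorem~\ref{chern}, the kernel of the left-hand map in \eqref{square} is $\cN_n(G)$, or its analogue for $\HP$. This proves the vanishing statement. Under (A) and (B) the lower map in \eqref{square} is injective by Theorem~\ref{split}, so the composition has no further kernel.

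Finally, a summand of $\cA_n(G)$ with $n\le2$ has $q\le2$. This gives the last sentence of Theorem~\ref{periodic}.\qed

\subsection{Proof of Corollary \ref{cor}}
Conditions (A) and (B) hold \cite[Section~2]{LRRV}, so the kernel is $\cN_n(G)$. By Borel's theorem \cite{Bo}, for $q>0$ the space $K_q(\Z)_\Q$ is $\Q$ if $q=5,9,13,\dots$ and is zero otherwise. This identifies the summand for $C=1$. Let $D_n$ be the sum of the remaining summands. There are finitely many classes $(C)$, and each $H_*(BZ_GC;\Q)$ has finite total dimension. The assertions about $D_n$ now follow from Theorem~\ref{main}\,(i) and Addendum~\ref{size}.\qed

\section{Notation and generalities}\label{s:notation}

\subsection{Circle actions}
Let $\T=B\Z$ be the circle group and $\cD$ the stable $\infty$-category of chain complexes of abelian groups with $\T$-action. For $M\in\cD$ there is a natural fiber sequence
\begin{equation}\label{norm}
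\Sigma M_{h\T}\xrightarrow{\ B\ }M^{h\T}\longrightarrow M^{t\T}.
\end{equation}
For $M=\HH(R)$ it is $\Sigma\HC(R)\to\HN(R)\to\HP(R)$. If $M$ is bounded below, there is an exact sequence
\begin{equation}\label{milnor}
0\to{\lim_j}^1\,\pi_{n+1+2j}M_{h\T}\to\pi_nM^{t\T}\to\lim_j\pi_{n+2j}M_{h\T}\to0,
\end{equation}
where the limits are taken over the periodicity operator $S$. See \cite[Chapter~5]{Lo} and \cite{NS}.

We say that an integer $m$ \emph{kills} $M$ if $m$ times the identity of $M$ is null-homotopic. If $m$ and $m'$ kill two terms of a cofiber sequence, then $mm'$ kills the third. A map is an \emph{isogeny} if some $m\ne0$ kills its cofiber. The functors in \eqref{norm} take isogenies to rational equivalences. They do not preserve rational equivalences in general, and everything below depends on this.

\subsection{Groupoids}
An automorphism $\tau$ of the identity functor of a groupoid defines an action of $B\Z$ on the groupoid, and hence on its chain complex. A functor preserving $\tau$ induces an equivariant map. A natural isomorphism between two such functors induces an equivariant homotopy.

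Let $g$ be a central element of a group $Z$ and let $Y$ be a $Z$-set on which $g$ acts trivially. We write $M_g(Y)\in\cD$ for the chain complex of $\cG^Z(Y)$ with the action given by $\tau=g$. Homotopy colimits extend this definition to $Z$-CW complexes on which $g$ acts trivially, and the underlying complex of $M_g(Y)$ is $C_*(Y_{hZ})$. For a one-point set we write $M(Z,g)$. Thus $M_g(Z/H)\simeq M(H,g)$. If $g$ has finite order $c$, we put $M_c=M(\langle g\rangle,g)$.

The cyclic nerve of a groupoid is the nerve of its groupoid of automorphisms, with the circle acting through the tautological $\tau$. For a $G$-set $S$ this gives Burghelea's decomposition
\begin{equation}\label{burghelea}
\HH\bigl(\Z\cG^G(S)\bigr)\simeq\bigoplus_{(g)}M_g(S^g),
\end{equation}
naturally in $S$. The sum runs over the conjugacy classes of elements of $G$, and $S^g$ is regarded as a $Z_G\langle g\rangle$-set. See \cite{Bu}, \cite[Chapter~7]{Lo} and \cite[Section~9]{LR}.

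\begin{lemma}\label{isog}
Let $H$ be a finite group and $g\in H$ a central element of order $c$. Then $|H|^2$ kills the cofiber of the map $M_c\to M(H,g)$ induced by inclusion.
\end{lemma}

\begin{proof}
Put $Q=H/\langle g\rangle$. For every $\Z Q$-module $A$, the element $g$ defines a circle action on the bar complex $C_*(H;A)$. This yields an additive functor from $\Z Q$-modules to $\cD$, which takes a permutation module $\Z Y$ to $M_g(Y)$. The map $i$ in question is the image of the augmentation $\Z Q\to\Z$. Let $t$ be the image of the norm $\Z\to\Z Q$. Then $it=|Q|$, and $ti$ is the sum of the maps induced by the right translations of $Q$.

The groupoid $\cG^H(Q)$ is connected. All its vertex groups are equal to the central subgroup $\langle g\rangle$, and a right translation induces the identity on them. Hence each right translation is naturally isomorphic to the identity functor, and $ti=|Q|$. It follows that $|Q|^2$ kills the cofiber of $i$.
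\end{proof}

\begin{lemma}\label{artin}
Let $H$ be a finite group and let $E$ be $\HC$, $\HN$ or $\HP$. Then $S_HE_q(\Z{-})_\Q$ is the quotient of $E_q(\Z H)_\Q$ given by the summands of \eqref{burghelea} with $\langle g\rangle=H$. In particular it vanishes if $H$ is not cyclic.
\end{lemma}

\begin{proof}
Induction from a proper subgroup lands in the summands with $\langle g\rangle\ne H$. By Lemma~\ref{isog}, each such summand $M(Z_H\langle g\rangle,g)$ receives an isogeny from the $g$-summand of $\HH(\Z\langle g\rangle)$.
\end{proof}

For $c>1$ we shall use the homotopy cartesian square of rings
\begin{equation}\label{arith}
\begin{CD}
\Z @>>> \Z[1/c]\\
@VVV @VVV\\
\Zc @>>> \Qc .
\end{CD}
\end{equation}

\begin{lemma}\label{Mc}
Let $c>1$.
\begin{enumerate}
\item The complex $(M_c)_{h\T}$ has homotopy groups $\Z$ in even degrees $\ge0$ and zero otherwise, and $S$ is multiplication by $c$ on suitable generators.
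\item The map $B\colon\Sigma(M_c\otimes\Zc)_{h\T}\to(M_c\otimes\Zc)^{h\T}$ is an equivalence.
\item For even $q$ we have $\pi_qM_c^{h\T}=0$. For odd $q\ge1$ there are isomorphisms
\[
\pi_qM_c^{h\T}\xrightarrow{\ \cong\ }\pi_q(M_c\otimes\Zc)^{h\T}\xleftarrow[B]{\ \cong\ }\pi_{q-1}(M_c)_{h\T}\otimes\Zc\cong\Zc ,
\]
and the kernel of $\pi_qM_c^{h\T}\to\pi_qM_c^{t\T}$ corresponds to $\Z\subset\Zc$.
\item For odd $q\le-1$ the boundary map of \eqref{arith} induces an isomorphism
$\Qc/\Z[1/c]\cong\pi_qM_c^{h\T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=\langle g\rangle$. In the fibration $BC\to(BC)_{h\T}\to B\T$ the boundary map $\pi_2B\T\to C$ sends a generator to $g^{\pm1}$. So the total space is a $K(\Z,2)$ and the projection has degree $c$. This proves (i).

Both $\lim$ and $\lim^1$ of the tower $\cdots\xrightarrow{c}\Zc\xrightarrow{c}\Zc$ vanish. Hence $(M_c\otimes\Zc)^{t\T}\simeq0$ by \eqref{milnor}, and (ii) follows from \eqref{norm}.

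For $k=\Z[1/c]$ and $k=\Qc$ the augmentation $M_c\otimes k\to k$ is an equivalence onto a complex with trivial action. So $\pi_q(M_c\otimes k)^{h\T}$ is $k$ for even $q\le0$ and is zero otherwise. By (i) and (ii), $\pi_q(M_c\otimes\Zc)^{h\T}$ is $\Zc$ for odd $q\ge1$ and is zero otherwise. The Mayer--Vietoris sequence obtained by applying $(M_c\otimes-)^{h\T}$ to \eqref{arith} now gives the groups in (iii) and (iv). The kernel in (iii) is the image of $B$ by \eqref{norm}, and $B$ is natural with respect to $\Z\to\Zc$.
\end{proof}

\section{The trace maps for finite cyclic groups}\label{s:cyclic}

In this section $C$ is cyclic of order $c>1$. The formula for $\theta_C\HN_q(\Z C)_\Q$ in Theorem~\ref{cyclic} follows from Lemmas~\ref{artin} and~\ref{Mc}. The remaining assertions are Propositions~\ref{positive} and~\ref{negative} below.

\subsection{The regulator}
We use the following result of Antieau, Mathew, Morrow and Nikolaus.

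\begin{theorem}[{\cite[Theorem~A]{AMMN}}]\label{beilinson}
For a commutative ring $A$ which is henselian along $(\ell)$ there is a natural homotopy cartesian square of the following form, in which $K$ denotes connective $K$-theory:
\[
\begin{CD}
K(A;\Q_\ell) @>>> K(A/\ell;\Q_\ell)\\
@V{\ntr}VV @VVV\\
\HN(A;\Q_\ell) @>>> \HP(A;\Q_\ell).
\end{CD}
\]
\end{theorem}

On horizontal fibers we obtain a natural equivalence
\[
\rho\colon K(A,(\ell);\Q_\ell)\longrightarrow\Sigma\HC(A;\Q_\ell)
\]
such that $B\circ\rho$ is the restriction of $\ntr$ to relative $K$-theory.

Let $\Lambda$ be an order in a finite product of number fields, and put $\Lambda_\ell=\Z_\ell\otimes\Lambda$. The Hochschild complex of $\Lambda$ is degreewise finitely generated and free. Hence the $\ell$-completion of $\HH(\Lambda_\ell)$ is $\HH(\Lambda)\otimes\Z_\ell$, and
\[
\HN(\Lambda_\ell;\Q_\ell)\simeq(\HH(\Lambda)\otimes\Z_\ell)^{h\T}[1/\ell],\qquad
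\HC_*(\Lambda_\ell;\Q_\ell)\cong\HC_*(\Lambda)\otimes\Q_\ell .
\]
The $K$-groups of the finite ring $\Lambda/\ell$ are finite in positive degrees and finitely generated in degree zero \cite{Ku}. So $K_q(\Lambda_\ell,(\ell);\Q_\ell)\cong K_q(\Lambda_\ell;\Q_\ell)$ for $q\ge1$. Since $\Lambda_\Q$ is separable over $\Q$, the operator $S^j\colon\HC_{2j}(\Lambda)_\Q\to\HC_0(\Lambda)_\Q=\Lambda_\Q$ is bijective. For $q=2j+1\ge1$ we define
\begin{equation}\label{regdef}
\reg_\ell\colon K_q(\Lambda)\longrightarrow K_q(\Lambda_\ell;\Q_\ell)\xrightarrow[\cong]{\ \rho\ }\HC_{2j}(\Lambda)\otimes\Q_\ell\xrightarrow[\cong]{\ S^j\ }\Q_\ell\otimes\Lambda .
\end{equation}
This map is natural in $\Lambda$. We write $\reg=(\reg_\ell)_{\ell\mid c}\colon K_q(\Lambda)_\Q\to\Qc\otimes\Lambda$. For $\Lambda=\Z[\zeta_c]$ its kernel is $R_q(c)$.

\begin{lemma}\label{formula}
Let $q\ge1$ be odd. There is an isomorphism $S_C\HN_q(\Z{-})_\Q\cong\Qc[\gen C]$ with the following properties.
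\begin{enumerate}
\item For $x\in K_q(\Z C)_\Q$, the class of $\ntr(x)$ corresponds to the part of $\reg(x)\in\Qc C$ which is supported on $\gen C$.
\item The kernel of $S_C\HN_q(\Z{-})_\Q\to S_C\HP_q(\Z{-})_\Q$ corresponds to $\Q[\gen C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=2j+1$. By Lemma~\ref{artin} the Artin defect is the sum of one copy of $(\pi_qM_c^{h\T})_\Q$ for each generator. Identify each copy with $\Qc$ by Lemma~\ref{Mc}\,(iii) followed by $S^j$. Then (ii) holds by the same lemma.

By Theorem~\ref{beilinson}, the image of $\ntr(x)$ in $\HN_q(\Z_\ell C;\Q_\ell)$ is $B(S^{-j}\reg_\ell x)$. The maps $B$ and $S$ respect the decomposition \eqref{burghelea}. Projecting to the summands of the generators gives (i).
\end{proof}

\subsection{Positive degrees}
Put $L=\Q(\zeta_c)$ and $\Gamma=\Gal(L/\Q)$, and let $\mu_c\subset L^\times$ be the group of $c$-th roots of unity. For $D\le C$ let $\widehat D=\hom(D,\mu_c)$, regarded as a $\Gamma$-set. For a $\Q\Gamma$-module $U$ define
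\[
\Phi(U)=\coker\Bigl(\bigoplus_{D\lneq C}\map_\Gamma(\widehat D,U)\longrightarrow\map_\Gamma(\widehat C,U)\Bigr),
\]
where the maps are induced by restriction of characters $\widehat C\to\widehat D$.

\begin{lemma}\label{Phi}
The functor $\Phi$ is naturally isomorphic to the forgetful functor from $\Q\Gamma$-modules to $\Q$-vector spaces. In particular it is exact.
\end{lemma}

\begin{proof}
Taking $\Gamma$-invariants is exact. So $\Phi(U)=(F\otimes U)^\Gamma$, where $F$ is the quotient of $\map(\widehat C,\Q)=\Q[\widehat C]$ by the functions pulled back from the groups $\widehat D$ with $D\ne C$. These functions span the ideal generated by the norm elements of the non-trivial subgroups of $\widehat C$. Hence $F$ is the faithful simple factor $\Q(\zeta_c)$ of $\Q[\widehat C]$, with its Galois action. By the normal basis theorem $F\cong\Q\Gamma$.
\end{proof}

\begin{proposition}\label{positive}
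For odd $q\ge1$ the kernels of the traces from $\theta_CK_q(\Z C)_\Q$ to $\HN_q(\Z C)_\Q$ and to $\HP_q(\Z C)_\Q$ are isomorphic to $R_q(c)$ and to $R'_q(c)$, respectively.
\end{proposition}

\begin{proof}
Put $V=K_q(\Z[\zeta_c])_\Q$. For $D\le C$, a character $\chi\in\widehat D$ defines a ring homomorphism $\Z D\to\Z[\zeta_c]$. We claim that evaluation at all characters gives isomorphisms
\[
K_q(\Z D)_\Q\cong\map_\Gamma(\widehat D,V),\quad
\Qc D\cong\map_\Gamma(\widehat D,\Qc\otimes L),\quad
\Q D\cong\map_\Gamma(\widehat D,L).
\]
The $\Gamma$-orbits in $\widehat D$ correspond to the divisors $d$ of $|D|$, and their stabilizers are the groups $\Gal(L/\Q(\zeta_d))$. This gives the last two isomorphisms. For the first we use two standard facts. The inclusion of $\Z D$ into its maximal order $\prod_d\Z[\zeta_d]$ is a rational isomorphism on $K_q$ for $q\ge1$; see \cite{Ba} and \cite{Ku}. Moreover $K_q(\Z[\zeta_d])_\Q$ is the space of $\Gal(L/\Q(\zeta_d))$-invariants in $V$. For $q=1$ this is a statement about units, and for $q\ge3$ it follows by passing to the fraction fields and using the transfer.

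The three isomorphisms are compatible with inclusions of subgroups. They are also compatible with $\reg$, by its naturality. Passing to cokernels we find
\[
\theta_CK_q(\Z C)_\Q\cong\Phi(V),\qquad\Qc[\gen C]\cong\Phi(\Qc\otimes L),\qquad\Q[\gen C]\cong\Phi(L).
\]
By Lemma~\ref{formula}\,(i) the trace to $\HN$ becomes $\Phi$ applied to $\reg\colon V\to\Qc\otimes L$. By Lemma~\ref{formula}\,(ii) the trace to $\HP$ has the same kernel as $\Phi$ applied to the induced map $V\to(\Qc\otimes L)/L$. Now use Lemma~\ref{Phi}.
\end{proof}

\subsection{Degree $-1$}

\begin{proposition}\label{negative}
The trace $\theta_CK_{-1}(\Z C)_\Q\to\HN_{-1}(\Z C)_\Q\cong\HP_{-1}(\Z C)_\Q$ is injective.
\end{proposition}

\begin{proof}
The isomorphism in the statement comes from \eqref{norm}. For a torsion-free commutative ring $k$ consider the composition
\[
K(kC)\xrightarrow{\ \ntr\ }\bigl(\HH(\Z C)\otimes\HH(k)\bigr)^{h\T}\longrightarrow\bigl(\HH(\Z C)\otimes k\bigr)^{h\T},
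\]
which is natural in $k$. If $c$ is invertible in $k$, then $\pi_0$ of the target is $kC$, and the induced map is the Hattori--Stallings rank $r\colon K_0(kC)\to kC$. Source and target both take \eqref{arith} to a homotopy cartesian square. For $K$-theory this is the usual consequence of the localization sequence \cite[Chapter~V]{We}. We obtain a map of Mayer--Vietoris sequences, and in particular a commutative square
\[
\begin{CD}
K_0(\Qc C)_\Q @>\partial>> K_{-1}(\Z C)_\Q\\
@VrVV @VV{\ntr}V\\
\Qc C @>\partial>> \HN_{-1}(\Z C)_\Q .
\end{CD}
\]
The upper map is surjective, because $K_{-1}(\Z[1/c]C)$ and $K_{-1}(\Zc C)$ vanish \cite{Ca}. It commutes with induction from subgroups. So every element of the Artin defect of $K_{-1}$ is represented by $\partial y$ for some $y\in\theta_CK_0(\Qc C)_\Q$. The character of $\theta_C$ is the indicator function of $\gen C$. Therefore $r(y)$ is supported on $\gen C$.

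Suppose that $\ntr(\partial y)$ vanishes in the Artin defect of $\HN_{-1}$. By Lemmas~\ref{artin} and~\ref{Mc}\,(iv), every coefficient of $r(y)$ then lies in the diagonal $\Q\subset\Qc$. Thus $a=r(y)$ belongs to $\Q C$.

The ring $\Qc C$ is a finite product of fields, so $r$ identifies $K_0(\Qc C)_\Q$ with the $\Q$-span of its idempotents. In particular $a$ is a root of a product of distinct linear polynomials over $\Q$. Hence $a$ is a $\Q$-linear combination of idempotents of $\Q C$, and these lie in $\Z[1/c]C$. So $a=r(y_0)$ for some $y_0\in K_0(\Z[1/c]C)_\Q$. As $r$ is injective, $y$ is the image of $y_0$, and $\partial y=0$.
\end{proof}

\section{The kernel of the regulator}\label{s:kernel}

\begin{proposition}\label{mahler}
For $c>1$ we have $R'_1(c)=0$.
\end{proposition}

\begin{proof}
We first identify $\reg_\ell$ in degree one. Let $A$ be the $\ell$-adic completion of $\Z[x]$. The unit $w=1+\ell^2x$ defines a class in $K_1(A,(\ell))$. Let $f$ be its image under $\rho$ in $\HC_0(A;\Q_\ell)=A[1/\ell]$. Project the equation $Bf=\ntr(w)$ to $\HH_1(A;\Q_\ell)=A[1/\ell]\,dx$. There $B$ is the de Rham differential and the Dennis trace of $w$ is $dw/w$, up to signs. So $df=\pm\,dw/w$. Naturality for $x\mapsto0$ gives $f(0)=0$, whence $f=\pm\log w$. By naturality again,
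\[
\reg_\ell(u)=\pm\log u\qquad\text{for all units }u\in1+\ell^2\Lambda .
\]

Now $K_1(\Z[\zeta_c])=\Z[\zeta_c]^\times$. Fix a prime $\ell\mid c$. Every element of $R_1'(c)$ has a non-zero multiple which is represented by a unit $u\in1+\ell^2\Z[\zeta_c]$. Choose a place of $\Q(\zeta_c)$ over $\ell$. At this place $\alpha=\log u$ is algebraic and lies in the domain of convergence of the exponential, and $\exp\alpha=u$ is algebraic as well. By Mahler's theorem \cite{Ma}, the $\ell$-adic exponential takes transcendental values at non-zero algebraic arguments. So $\alpha=0$ and $u=1$.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{size}]
The space $R_q(c)$ vanishes for $q=1$ by Proposition~\ref{mahler}, and for even $q$ because $K_q(\Z[\zeta_c])$ is finite. Let $q=2i-1$ with $i\ge2$. Put $L'=\Q(\zeta_c,\zeta_{2\ell})$ and $L_\infty=\Q(\zeta_c,\mu_{\ell^\infty})$, and let $\Delta=\Gal(L_\infty/L')\cong\Z_\ell$. The map $K_q(\Z[\zeta_c])\to K_q(\cO_{L'})$ is rationally injective. The comparison with \'etale $K$-theory gives an isomorphism
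\[
K_{2i-1}(\cO_{L'})\otimes\Q_\ell\cong H^1\bigl(\cO_{L'}[1/\ell];\Q_\ell(i)\bigr);
\]
see \cite{So}, \cite{DF} and \cite[Section~VI.8]{We}. The comparison map is natural and is defined on $\ell$-completed $K$-theory. Hence $R_q(c)\otimes\Q_\ell$ embeds in the space of those cohomology classes which are trivial at all places over $\ell$.

Since $H^1(\Delta;\Q_\ell(i))=0$, restriction to $L_\infty$ is injective. A class which is unramified outside $\ell$ and trivial at all places over $\ell$ restricts to an everywhere unramified $\Delta$-equivariant homomorphism. We obtain an injection
\[
R_{2i-1}(c)\otimes\Q_\ell\hookrightarrow\hom_\Delta\bigl(X_\ell(c),\Q_\ell(i)\bigr).
\]
The characters $\Q_\ell(i)$ of $\Delta$ are pairwise distinct. So the dimensions of the right-hand sides add up to at most $\lambda_\ell(c)$.

Suppose that $L'$ has a single prime over $\ell$ and that its class number is prime to $\ell$. Then $X_\ell(c)=0$ by Iwasawa's criterion \cite[Theorem~10.4]{Wa}. This applies if $c$ is a power of a regular prime $\ell$, including $\ell=2$. All primes below $37$ are regular, and $\Q(\zeta_{2m})=\Q(\zeta_m)$ for odd $m$. So for $c\le36$ it remains to treat the fields $\Q(\zeta_c)$ in the following table.
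\[
\begin{array}{c|ccccccccc}
c&12&15&20&21&24&28&33&35&36\\\hline
\ell&2&3&2&3&2&7&11&5&3
\end{array}
\]
In each case $\ell$ is a primitive root modulo the prime-to-$\ell$ part of $c$, so there is a single prime over $\ell$. Moreover $L'=\Q(\zeta_c)$ has class number one \cite[Theorem~11.1]{Wa}. The assertion about Schneider's Conjecture is immediate from \eqref{Rdef}.
\end{proof}

\section{Splitting assembly maps}\label{s:split}

\begin{proof}[Proof of Theorem~\ref{split}]
We give the argument for $\HN$. For $\HP$ replace $h\T$ by $t\T$ throughout. Let $X$ be a model for $\EG$ of dimension $d$, and let $m$ be a common multiple of the orders of the finite subgroups of $G$.

\emph{Step 1. Reduction to one conjugacy class.}
Fix $g\in G$ of finite order $c$. Put $Z=Z_G\langle g\rangle$ and $Y=X^g$. Then $Y$ is a contractible $Z$-CW complex of dimension at most $d$, whose isotropy groups are finite and contain $g$. Let $F$ be a functor from the orbits of this type to $\cD$. Write $F(Y)$ for its extension by homotopy colimits, and $F^{\%}(Y)$ for the extension of $Z/H\mapsto F(Z/H)^{h\T}$. There is a natural map
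\[
\alpha_F\colon F^{\%}(Y)\longrightarrow F(Y)^{h\T}.
\]

If $H\le G$ is finite, then $(G/H)^g$ is non-empty for only finitely many classes $(g)$, and for each of them it consists of finitely many $Z$-orbits. Homotopy fixed points commute with finite sums. So \eqref{burghelea} gives
\[
H_n^G(X;\HN)\cong\bigoplus_{(g)}\pi_nM_g^{\%}(X^g),
\]
where $(g)$ runs through the classes of elements of finite order. Compose the assembly map with the projection of $\HN_n(\Z G)$ to $\pi_nM(Z,g)^{h\T}$. The result vanishes on the summands of the other classes. On the summand of $(g)$ it is $\alpha_{M_g}$, since $M_g(Y)\simeq M(Z,g)$. It therefore suffices to show that $\alpha_{M_g}$ is a rational equivalence.

\emph{Step 2. Separating off the circle action.}
Define two further functors by
\[
F_0(Z/H)=M_c\otimes C_*\bigl(\cG^Z(Z/H)\bigr),\qquad F_1(Z/H)=M_c ,
\]
where $\T$ acts on the factor $M_c$ only. The multiplication $\langle g\rangle\times Z\to Z$ and the augmentation induce natural transformations
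\[
M_g\longleftarrow F_0\longrightarrow F_1 .
\]
On an orbit $Z/H$, the base point gives a map $M_c\to F_0(Z/H)$ with cofiber $M_c\otimes\widetilde C_*(BH)$. A complex of abelian groups is equivalent to the sum of its shifted homology groups, so $|H|$ kills this cofiber. The composition to $F_1(Z/H)$ is the identity, and the composition to $M_g(Z/H)$ is the map of Lemma~\ref{isog}. Hence $m^3$ kills the cofibers of both transformations on every orbit.

This has two consequences. First, both transformations induce rational equivalences on $(-)^{\%}(Y)$, because they do so on orbits. Second, by induction over the skeleta, $m^{3(d+1)}$ kills their cofibers on $Y$. So they also induce rational equivalences on $(-)(Y)^{h\T}$. Thus $\alpha_{M_g}$ is rationally equivalent to $\alpha_{F_1}$. The latter is the canonical map
\[
\beta_P\colon M_c^{h\T}\otimes P\longrightarrow(M_c\otimes P)^{h\T}\qquad\text{for }P=C_*(Z\backslash Y).
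\]

\emph{Step 3. Using condition \textup{(B)}.}
Consider the class of complexes $P$ for which $\beta_P$ is a rational equivalence. It is closed under shifts and cofibers. It contains all perfect complexes, and all complexes killed by a non-zero integer.

The same induction over the skeleta shows that
\[
C_*(BZ)\simeq C_*(Y_{hZ})\longrightarrow C_*(Z\backslash Y)
\]
is an isogeny. In particular a single non-zero integer annihilates $H_s(BZ;\Z)$ for all $s>d$. By (B), the complex $C_*(BZ)\simeq\bigoplus_s\Sigma^sH_s(BZ;\Z)$ is therefore the sum of a perfect complex and a complex killed by a non-zero integer. So $C_*(BZ)$ belongs to the class, and hence so does $C_*(Z\backslash Y)$.
\end{proof}

We close with two examples. In both, $C$ is cyclic of order $5$, so that $\theta_CK_1(\Z C)_\Q\cong\Q$ and $N_1(C)=0$.

\begin{example}[Condition (B) cannot be dropped]\label{exB}
The group $G=\Q\times C$ satisfies (A). The space $\cA_2(G)$ contains the non-zero summand $H_1(B\Q;\Q)\otimes\theta_CK_1(\Z C)_\Q$, while $\cN_2(G)=0$. The image of $\cA_2(G)$ in $\HN_2(\Z G)_\Q$ lies in the summands of the elements $g\in C$. For these we have
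\[
M(G,g)\simeq C_*(B\Q)\otimes M(C,g)\simeq M(C,g)\oplus\Sigma\Q ,
\]
with trivial action on $\Sigma\Q$. Lemmas~\ref{isog} and~\ref{Mc} show that $\pi_2M(G,g)^{h\T}$ vanishes rationally. So the trace is zero on all of $\cA_2(G)$.
\end{example}

\begin{example}[Failure of detection without (A)]\label{exA}
Let $G$ be an acyclic group with $C$ in its center \cite{Ber}. For $g\in C$ the augmentation $M(G,g)\to\Z$ is an equivalence, so $\pi_1M(G,g)^{h\T}=0$. Hence the composition $K_1(\Z C)\to K_1(\Z G)\to\HN_1(\Z G)$ is zero. On the other hand $Z_GC=G$ has finitely generated homology, and $\theta_CK_1(\Z C)_\Q$ injects into $K_1(\Z G)_\Q$ by \cite[Main Technical Theorem~1.16]{LRRV}. For this group the cyclotomic trace detects a Whitehead class which no linear trace can see.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMMN} B.~Antieau, A.~Mathew, M.~Morrow and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

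\bibitem{BB} A.~Bartels and M.~Bestvina, \emph{The Farrell--Jones Conjecture for mapping class groups}, Invent. Math. \textbf{215} (2019).

\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups}, Invent. Math. \textbf{172} (2008).

\bibitem{BLRR} A.~Bartels, W.~L\"uck, H.~Reich and H.~R\"uping, \emph{$K$- and $L$-theory of group rings over $GL_n(\Z)$}, Publ. Math. IH\'ES \textbf{119} (2014).

\bibitem{Ba} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.

\bibitem{Be} A.~Beilinson, \emph{Relative continuous $K$-theory and cyclic homology}, M\"unster J. Math. \textbf{7} (2014).

\bibitem{Ber} A.~J.~Berrick, \emph{Two functors from abelian groups to perfect groups}, J. Pure Appl. Algebra \textbf{44} (1987).

\bibitem{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013).

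\bibitem{BHM} M.~B\"okstedt, W.~C.~Hsiang and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993).

\bibitem{Bo} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974).

\bibitem{Bu} D.~Burghelea, \emph{The cyclic homology of the group rings}, Comment. Math. Helv. \textbf{60} (1985).

\bibitem{Ca} D.~W.~Carter, \emph{Lower $K$-theory of finite groups}, Comm. Algebra \textbf{8} (1980).

\bibitem{CGV} G.~Corti\~nas, J.~Guccione and O.~E.~Villamayor, \emph{Cyclic homology of $K[\Z/p\Z]$}, $K$-Theory \textbf{2} (1989).

\bibitem{DF} W.~Dwyer and E.~Friedlander, \emph{Algebraic and etale $K$-theory}, Trans. Amer. Math. Soc. \textbf{292} (1985).

\bibitem{Gr} J.~Grunewald, \emph{The behavior of Nil-groups under localization and the relative assembly map}, Topology \textbf{47} (2008).

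\bibitem{Ka} C.~Kassel, \emph{Quand l'homologie cyclique p\'eriodique n'est pas la limite projective de l'homologie cyclique}, $K$-Theory \textbf{2} (1989).

\bibitem{Ku} A.~Kuku, \emph{Representation theory and higher algebraic $K$-theory}, Chapman \& Hall/CRC, 2007.

\bibitem{Lo} J.-L.~Loday, \emph{Cyclic homology}, Springer, 1992.

\bibitem{Lu} W.~L\"uck, \emph{Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory}, J. Reine Angew. Math. \textbf{543} (2002).

\bibitem{LR} W.~L\"uck and H.~Reich, \emph{Detecting $K$-theory by cyclic homology}, Proc. London Math. Soc. \textbf{93} (2006). Numbering as in arXiv:math/0509002.

\bibitem{LRRV} W.~L\"uck, H.~Reich, J.~Rognes and M.~Varisco, \emph{Algebraic $K$-theory of group rings and the cyclotomic trace map}, Adv. Math. \textbf{304} (2017); arXiv:1504.03674.

\bibitem{Ma} K.~Mahler, \emph{Ein Beweis der Transzendenz der $P$-adischen Exponentialfunktion}, J. Reine Angew. Math. \textbf{169} (1933).

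\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem{Sch} P.~Schneider, \emph{\"Uber gewisse Galoiscohomologiegruppen}, Math. Z. \textbf{168} (1979).

\bibitem{So} C.~Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. \textbf{55} (1979).

\bibitem{Wa} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, second edition, Springer, 1997.

\bibitem{We} C.~Weibel, \emph{The $K$-book}, American Mathematical Society, 2013.

\end{thebibliography}

\end{document}
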